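\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\DS}{\Delta_{S,0}}

\title{Fine polar invariants of rational singularities of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the resolution graphs of rational surface singularities which fix the equisingularity type of the discriminant of a generic projection onto $\C^2$. They are characterised by three conditions, checked on a finite tree of subgraphs obtained by comparing fundamental cycles. For such a graph, and for every analytic structure on it, the same tree gives the branches of the general polar curve, and the Puiseux exponents and contacts of their plane projections. This extends the results of Spivakovsky and Bondil on minimal singularities to the largest possible class of rational graphs. The class contains all graphs with almost reduced fundamental cycle.
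\end{abstract}

\maketitle

\section*{Introduction}

A generic projection of a normal surface singularity $(S,0)$ onto $\C^2$ is ramified along the general polar curve. The image of this curve is the generic discriminant $\DS$. The $\delta$-invariant of the first and the equisingularity type of the second are analytic invariants of $(S,0)$. One would like to read them on the dual graph $\Gamma$ of the minimal resolution.

This was done for \emph{minimal} singularities, the rational singularities with reduced fundamental cycle. Spivakovsky \cite{Sp} located the polar curve on the resolution. Bondil \cite{Bo1,Bo2} showed that $\DS$ is a union of $A_n$-curves, and computed the $n$'s and the contacts from a limit tree of $\Gamma$. Belotto da Silva, Fantini and Pichon \cite{BFP} then computed $\DS$ from $\Gamma$ for all Lipschitz normally embedded germs. This adds no rational example, because a rational germ with that property is minimal \cite{NPP}. For an arbitrary graph there are finitely many possible positions of the polar curve \cite{BFNP}. Some condition on $\Gamma$ is to be expected even in the rational case: Nagy and N\'emethi \cite{NN} have shown that the inner rates of a rational singularity can vary with the analytic structure. They also give sufficient conditions for a given inner rate to be topological.

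Here we settle the question for all rational graphs. We attach to $\Gamma$ a tree of subgraphs, called \emph{cells}. This tree defines an equisingularity type $\Delta(\Gamma)$ of plane curves, and three numerical conditions. We call $\Gamma$ \emph{tame} when they hold. Theorem~\ref{main} says the following.

\smallskip
\emph{All singularities with a given rational graph $\Gamma$ have equisingular generic discriminants if and only if $\Gamma$ is tame. The common type is then $\Delta(\Gamma)$, and the $\delta$-invariant of the polar curve depends only on $\Gamma$ as well.}
\smallskip

Minimal graphs are tame, and for them one recovers Bondil's description. More generally, every graph with almost reduced fundamental cycle is tame. Non-tame graphs first appear in multiplicity four.

Several of our tools come from earlier work. The levels used below are Hironaka quotients, whose behaviour on the graph is studied in \cite{MM}. Delgado and Maugendre \cite{DM} compute the discriminant of a given map by iterated pencils; our recursion is of the same kind, and the problem is to decide when it depends only on $\Gamma$. Running Laufer's algorithm around a chosen vertex is a usual device in the classification of rational graphs, see \cite{St}.

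\medskip
\noindent{\bf Organisation of the paper:}
Section~\ref{s1} recalls the facts we need. Section~\ref{s2} defines cells, $\Delta(\Gamma)$ and tameness. Section~\ref{s3} derives the constraints that rationality puts on cells, and Section~\ref{s4} uses them to follow the linear forms from a cell to the next. The main theorem is stated in Section~\ref{s5}, where we describe the polar curve for tame graphs. The converse is proved in Section~\ref{s6}. Section~\ref{s7} treats almost reduced fundamental cycles.

\section{Polar invariants and rational singularities}\label{s1}

\subsection{The generic discriminant}
Let $x,y$ be generic linear forms on $(S,0)\subset(\C^N,0)$. The polar curve is the closure of the critical locus of $(x,y)$ on $S\setminus\{0\}$. Its image $\DS$ is a generic plane projection of it, and the equisingularity type of $\DS$ does not depend on the embedding (\cite{Te}, see \cite[\S1]{Bo2}).

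Restricting $y$ to the polar branches gives Puiseux series in $x$, the \emph{roots} of the discriminant. The \emph{contact exponent} of two branches is the largest order of the difference of a root of one and a root of the other. The characteristic exponents and the contact exponents determine the type of $\DS$.

\subsection{Rational graphs}
From now on $(S,0)$ is rational, with maximal ideal $\m$. Its minimal resolution $X$ has exceptional curve $E=\bigcup_{v\in\Gamma}E_v$. We write $C(v)$ for the coefficient of $E_v$ in a cycle $C$, and say that $C$ is \emph{antinef} at $v$ if $C\cdot E_v\le0$. We shall often use that
\begin{equation}\label{max}
C\ge0,\quad C(v)=0,\quad C\cdot E_v\le0\quad\Longrightarrow\quad C\text{ vanishes at all neighbours of }v.
\end{equation}

A connected subgraph $B$ contracts to a rational singularity with local ring $(\Oc_B,\m_B)$. Let $E_B$ be its exceptional curve, $Z_B$ its fundamental cycle, and $\partial B$ the set of its neighbours. Put $F=Z_\Gamma$. We use two classical facts.

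\smallskip\noindent(F1) \cite{Ar,La} We have $\m_B^k=H^0(\Oc(-kZ_B))$ and $H^0(\Oc_{Z_B})=\C$. Every positive cycle has $\chi\ge1$, and $\chi(Z_B)=1$. In particular $Z_B\cdot E_w=1$ for $w\in\partial B$, and every intersection number met in Laufer's algorithm for $Z_B$ equals $1$.

\smallskip\noindent(F2) \cite[Thm.~12.1]{Li} A line bundle near $E_B$ with non-negative degrees on the curves of $B$ is generated by its sections and has no $H^1$. It is trivial if all degrees vanish. It is relatively very ample on the surface obtained by contracting the curves of degree zero.

\begin{lem}\label{restr}
Let $L$ be as in {\rm(F2)} and let $A\subset B$ be connected. Then $H^0(L)\to H^0(L|_{Z_A})$ is onto. In particular, if $L\simeq\Oc(-C)$ near $E_A$ with $C\ge Z_A$, the sections of $L$ span, modulo $\m_A^2$, the ideal of functions of $\Oc_A$ with divisor $\ge C$.
\end{lem}
\begin{proof}
By (F1), $H^1(\Oc(-Z_A))=0$ near $E_B$. The sheaf $L(-Z_A)$ is a quotient of a sum of copies of $\Oc(-Z_A)$, so it has no $H^1$ either.
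\end{proof}

A vertex $v\in B$ is \emph{tangent} if $l_v:=-Z_B\cdot E_v>0$. The other vertices form the \emph{Tyurina components} of $B$. Contracting these gives the blow-up of $\m_B$. So a \emph{point of the blow-up} $T$ is either a Tyurina component or a point of $E_B$ outside them. A subspace $\Lambda\subset\m_B$ is \emph{full at $T$} if $\Lambda/g$ spans $\Oc_T/\m_T^2$, where $g$ generates $\Oc(-Z_B)$ along $T$. By (F2), $\m_B$ is full at every point of the blow-up and separates these points.

\begin{Notation}
For $A$ connected and $w\in A$, let $D^A_{w,k}$ be the least effective cycle on $A$ which has coefficient $k$ at $w$ and is antinef on $A\setminus\{w\}$. We omit $A$ when $A=\Gamma$.
\end{Notation}

\section{Cells and tame graphs}\label{s2}

Attach $-F\cdot E_v$ arrows to each vertex $v$. We regard them as neighbours of $\Gamma$, with multiplicity $F=1$.

\begin{defi}
The graph $\Gamma$ is a \emph{cell}. Let $B$ be a cell. Its \emph{level} function is $h(v)=Z_B(v)/F(v)$, which is zero on $\partial B$. An edge is \emph{horizontal} if its ends have the same level. Let $k_v$ be the number of non-horizontal edges at $v\in B$, and call $v$ \emph{active} if $k_v+l_v>0$. The \emph{marked points} of $B$ are:
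\begin{itemize}
\item the connected components of the set of inactive vertices, which are again \emph{cells};
\item the horizontal edges joining two active vertices, called \emph{nodes};
\item $k_v+l_v-2$ formal points on each active vertex $v$, called \emph{critical points}.
\end{itemize}
A cell is \emph{carried} by its neighbours, a node by its ends, and a critical point by its vertex.
\end{defi}

A marked point $p$ of $B$ has a well-defined level $h_p$. Starting from $q_\Gamma=0$ and $n_\Gamma=1$, put
\[q_p=q_B+h_p,\qquad n_p=\operatorname{lcm}(n_B,\text{denominator of }h_p).\]
Let $d_p$ be the gcd of the $F(v)$, for $v$ in $p$ or carrying $p$. Then $n_p$ divides $d_p$. Note that $F\cdot E_v=0$ on every cell other than $\Gamma$.

Nodes and critical points are called \emph{terminal}. We put $m_z=F(v)$ for a critical point $z$ on $v$, and $m_z=F(v)+F(v')$ for a node $z=(v,v')$.

\begin{defi}\label{model}
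The curve $\Delta(\Gamma)$ has one branch for each terminal point $z$. If $\Gamma\supset B_1\supset\dots\supset B_r$ is the chain of cells leading to $z$, this branch is
\[y=c_{B_1}x^{q_{B_1}}+\dots+c_{B_r}x^{q_{B_r}}+c_zx^{q_z}+x^{q_z+1/m_z},\]
where the $c_p$ are general constants indexed by the marked points.
\end{defi}

This branch has multiplicity $m_z$. If the chains of $z$ and $z'$ part at marked points $p\ne p'$ of one cell, the contact exponent is $\min(q_p,q_{p'})$.

A Tyurina component $T$ of $B$ without active vertex is a cell. Otherwise we call $T$ \emph{skew}; this does not happen for $B=\Gamma$. A marked point \emph{lies in $T$} if it is carried by an active vertex of $T$. Lemma~\ref{hang} shows that this vertex is unique, and we call it the \emph{entrance} of the point. If $p$ has entrance $w$, put
\[\deg(w)=\frac{n_p}{n_B}\sum_{v\text{ adjacent to }w}\max\bigl(0,\,Z_B(v)-h_pF(v)\bigr).\]

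\begin{defi}\label{thin}
Let $B$ be a cell with an entrance $w$. Put $\mu_B=F(w)/d_B$ and $D=D^{B\cup w}_{w,2}$. A tangent vertex $v$ of $B$ with $F(v)=d_B$ is a \emph{thin line} if $D(v)>1$. It is a \emph{thin conic} if $D(v)=1$, $D\cdot E_v=0$ and $l_v=2$.
\end{defi}

\begin{defi}\label{loose}
\emph{Loose} points are defined recursively. The cell $\Gamma$, and the marked points outside skew components, are not loose. For a skew component $T$ of a cell $B$, put $C_T=Z_T$, except in two cases:
\begin{itemize}
\item[(L1)] $B$ is loose and $T$ is adjacent to its entrance; then $C_T=D-Z_B$;
\item[(L2)] $B$ is loose and $T$ is adjacent to a thin conic $v$ which separates it from the entrance; then $C_T=D^{T\cup v}_{v,1}$.
\end{itemize}
A cell or critical point $p$ in $T$, with entrance $w'$, is \emph{loose} if $C_T(w')\ge2$ and $n_p\ne F(w')$.
\end{defi}

\begin{defi}\label{tame}
The graph $\Gamma$ is \emph{tame} if every cell $B$ satisfies the following conditions.
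\begin{itemize}
\item[(C1)] Two distinct marked points of the same level in the same skew component of $B$ have the same entrance $w$. Moreover either $\deg(w)=1$, or $\deg(w)=2$ and both points are critical.
\item[(C2)] No critical point of $B$ is loose.
\item[(C3)] Suppose $B$ is loose and $v$ is a thin vertex with $r$ horizontal edges. If $v$ is a conic and $\mu_B=1$, then $r\le1$ and $d_B/n_B$ is odd. In all other cases $r=0$.
\end{itemize}
\end{defi}

\section{More about the cells}\label{s3}

\subsection{Sequences attached to a vertex}
Fix a vertex $w$. Let $v_i$ be its neighbours, and $\Gamma_i$ the component of $\Gamma\setminus\{w\}$ containing $v_i$. For connected $A\ni w$ put
\[\psi^A_i(k)=D^A_{w,k}(v_i),\qquad \gamma^A(k)=-D^A_{w,k}\cdot E_w .\]
The vector $\psi^A=(\psi_i^A)$ is subadditive in $k$ and increases with $A$. So $\gamma^A$ is superadditive and decreases with $A$.

Run Laufer's algorithm from $E_w$, adding $E_w$ only when there is no other choice. It passes through the cycles $D^A_{w,k}$ and ends at $Z_A=D^A_{w,Z_A(w)}$. By (F1),
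\begin{equation}\label{lauf}
\gamma^A(k)=-1\quad\text{and}\quad\psi^A(k)=\psi(k)\qquad\text{for }0<k<Z_A(w).
\end{equation}
Superadditivity then gives $\gamma^A\ge-1$ everywhere. If $A\subset A'$ and $Z_{A'}\cdot E_v=0$ on $A$, subtracting $Z_{A'}$ from an antinef cycle shows that
\begin{equation}\label{shift}
\gamma^{A'}(Z_{A'}(w)+k)\ge0\ \Longrightarrow\ \gamma^A(k)\ge0 .
\end{equation}

Suppose now $F\cdot E_w=0$. Put $a=F(w)$ and
\[\eps_i(k)=\psi_i(k)-kF(v_i)/a,\qquad \kappa(k,l)=\psi(k)+\psi(l)-\psi(k+l).\]
Then $\eps(a)=0$ and $\sum_i\eps_i(k)=-\gamma(k)$. For $k,l>0$, the vector $\kappa(k,l)$ has non-negative integer entries. Their sum is $1$ if $k+l<a$, and $2$ if $k+l=a$. We write $\un_j$ for the $j$-th unit vector.

Induction on $k+l$, subtracting the smaller from the larger, gives $(\psi_i(k)-1)/k<\psi_i(l)/l$ for $0<k,l<a$. This is the usual inequality for almost additive sequences, cf.~\cite{GLL}. Hence
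\begin{equation}\label{beatty}
\eps_i(k)\ge1\text{ for some }0<k<a\ \Longrightarrow\ \eps_i(l)>0\text{ for all }0<l<a.
\end{equation}

\subsection{Skew components}
Let $w$ be an active vertex of a skew component $T$ of a cell $B$. Put $c=Z_B(w)$ and $b=Z_T(w)\le c$. By \eqref{max} applied to $F-Z_B$, we have $c<a$. Since $\gamma^B(c)=0$ and $\gamma(c)=-1$, there is an index $j$ with
\[\psi^B(c)=\psi(c)-\un_j.\]

\begin{lem}\label{hang}
Let $(w,v_0)$ be horizontal, and let $\mu$ be the denominator of $\sigma=F(v_0)/a$. Then either this edge is a node and $v_0$ is tangent, or the whole branch $p=T\cap\Gamma_0$ is a cell. In the second case $F=d_pD_{w,\mu}$ on $p\cup\partial p$, with $d_p=a/\mu\ge2$. In both cases $\eps_0$ vanishes on the multiples of $\mu$ up to $a$.
\end{lem}
\begin{proof}
The integer $\mu$ divides $a$ and $c$, and $\eps_0$ takes integer values on its multiples.

Suppose $j=0$. Then $\eps_0(c)=1$. By \eqref{beatty} and $\eps_0(k)+\eps_0(a-k)\le2$, we get $\eps_0(k)=1$ for all multiples $k$ of $\mu$ with $0<k<a$. For these $k$, the vector $\kappa(k,\mu)$ is therefore supported on the index $0$. So the other $\eps_i$ are additive on the multiples of $\mu$ up to $a$, and hence vanish there. All edges at $w$ are then horizontal, which is absurd.

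Thus $j\ne0$ and $\eps_0(c)=0$. By \eqref{beatty}, $\eps_0(\mu)\le0$. So $\eps_0$ is non-increasing on the multiples of $\mu$, and it vanishes on them up to $a$.

The cycles $(a/\mu)D_{w,\mu}-F$ and $(c/\mu)D_{w,\mu}-Z_B$ are effective, vanish at $w$ and $v_0$, and are antinef on $T\cap\Gamma_0$. By \eqref{max} they vanish on this branch and on its neighbours.
\end{proof}

In particular the neighbours of such a cell, other than its entrance, are tangent vertices of $B$.

\begin{defi}
A cell $p$ as in Lemma~\ref{hang} is \emph{flat} if
\begin{itemize}
\item $\mu=1$, or $\mu=2$ and $n_p=d_p$;
\item $\psi_0(k)=\lceil k\sigma\rceil$ for $k\le a$, and $\psi_0^{p\cup w}(1)=\psi_0(1)$.
\end{itemize}
\end{defi}

\begin{lem}\label{letters}
Suppose $b\ge2$. Then every cell of $T$ with entrance $w$ is flat. If moreover $k_w\ge3$, then $c=2$.
\end{lem}
\begin{proof}
By \eqref{lauf} and \eqref{shift}, $\gamma^B(k)=-1$ for $0<k\le c+1$, $k\ne c$. Hence $c+1<a$, and $\gamma(a+k)=-1$ for the same $k$. Also $\psi^T(1)=\psi(1)$, so cells with $\mu=1$ are flat by Lemma~\ref{hang}.

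Put $\varphi(k)=k\psi(1)-\psi(k)$ and $J_k=\varphi(k)-\varphi(k-1)\ge0$. The vector $\varphi$ is superadditive, and its entries have sum $k+\gamma(k)$. Say that $i$ \emph{occurs} if $\varphi_i(a)>0$. From $\psi(c+1)=\psi^B(c+1)\le\psi^B(c)+\psi(1)$ we get $J_{c+1}=\un_j$. So $j$ occurs, and an index which does not occur gives a horizontal edge with $\mu=1$. We may assume that $k_w\ge3$ or that some horizontal edge has $\mu\ge2$. As $k_w\ge2$, at least three indices then occur.

\emph{Suppose $c\ge3$.} Then $\gamma(a+1)=\gamma(a+2)=-1$, so $J_{a+1}=0$ and $J_{a+2}=J_2$. Let $n\le a$ be minimal such that $\varphi(n)$ has at least three non-zero entries, and let $i$ be an index first appearing at $n$. If $k,l<n\le k+l\le a+2$ and $k+l\ne a$, then $\kappa(k,l)=\un_i$. When this applies to both $(k,l)$ and $(k+1,l)$, we get $J_{k+1}=J_{k+l+1}$.
\begin{itemize}
\item If $n\le a-2$, take $k+l=n$. Then $J_2=\dots=J_{n-1}$, so only two indices appear up to $n$. This is absurd.
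\item If $n=a$, take $k+l=a+1$. Then $J_2=\dots=J_{a-1}$. Also $J_a\ge J_2$, because $\varphi(a)=\varphi(a+1)\ge\varphi(a-1)+\varphi(2)$. Again only two indices appear.
\item If $n=a-1$, take $k+l=a+1$. Then $J_4,\dots,J_{a-2}$ equal $J_2$. So $a\ge5$, and the index of $J_3$ appears exactly once before $a$. The inequalities $\varphi(4)\ge2\varphi(2)$ and $\varphi(6)\ge2\varphi(3)$ now force $a=6$.
\end{itemize}
On the three indices which occur we thus have $\varphi(4)=(2,1,0)$, $\varphi(5)=(2,1,1)$ and $\varphi(6)=(3,2,1)$. Then $\varphi(10)\ge(5,3,2)$, so $\gamma(10)\ge0$, which excludes $c=3$. Hence $c=4$ and $4\psi(1)-\psi^B(4)=(2,1,1)$. Among these three edges only the first is horizontal. So $k_w=2$, and for that edge $\mu=2$, $h_p=2/3$ and $n_p=d_p=3$.

\emph{If $c=2$}, a horizontal edge with $\mu\ge2$ has $\mu=2$ and level $1/d_p$, so again $n_p=d_p$.

Finally let $\mu=2$. By subadditivity and \eqref{beatty}, $\eps_0(1)=1/2$. The function $\eps_0$ is non-increasing on odd integers, and $\eps(a+1)=\eps(1)$ because $\gamma(a+1)=-1$. So $\eps_0=1/2$ on the odd integers below $a$.
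\end{proof}

\subsection{Flat cells}
Let $B$ be a flat cell with entrance $w$. Write $d=d_B$ and $G=D_{w,\mu}$. A vertex is \emph{beyond} $u$ if $u$ separates it from $w$. Put $R=Z_{\Gamma_0}$ if $\mu=1$, and $R=D_{w,1}$ if $\mu=2$. Thus $R\le G$. The \emph{flow} on an edge $(u,v)$, with $v$ farther from $w$, is $G(u)R(v)-G(v)R(u)$.

\begin{lem}\label{spine}
There is a vertex $v_*\in B$ with $G(v_*)=1$ and $R\cdot E_{v_*}=-1$, and $R\cdot E_v=0$ on the rest of $B$. The flow is $1$ along the chain from $w$ to $v_*$, and $0$ on the other edges meeting $B$.
\end{lem}
\begin{proof}
Let $u\in B$ and $g=G(u)$, so that $F(u)=dg\ge2g$. Write $\eps^u$ for the sequences attached to $u$.

We first show that $\eps^u(g+k)=\eps^u(k)$ for $0<k<g$. Let $A=D_{u,k}\le F$ and $m=A(w)$. If $m+\mu\ge a$, put $C=\min(G+A,F)$. Otherwise let $C$ be $G+A$ on $\Gamma_0$ and $D_{w,m+\mu}$ elsewhere. In the second case $\psi_0(m+\mu)=\psi_0(m)+G(v_0)$ gives
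\[C\cdot E_w=1+A(v_0)-\psi_0(m)\le A\cdot E_w\le0.\]
In both cases $C$ is antinef away from $u$, and $C(u)=g+k$. Hence $\eps^u(g+k)\le\eps^u(k)$. Both vectors have sum $1$, so they are equal.

For a neighbour $i$ beyond $u$, minimality gives $\eps_i^u(g)\le0$, and $d\eps^u_i(g)\ge\eps_i^u(dg)=0$. So $\eps^u_i$ induces a subadditive function on $\Z/g\Z$, which must be non-negative. As $R$ is antinef beyond $u$ and $R(u)\le g$, the flows leaving $u$ are non-negative.

The flow entering $u$ equals the sum of those leaving it, plus $-G(u)\,R\cdot E_u$. The flow on $(w,v_0)$ is $1$. So the flow follows a single chain, which either stops at a vertex $v_*$ as stated or leaves $B$. In the second case $G-R$ is antinef on $B$, with coefficients $1$ at $w$ and $\psi_0(1)-1$ at $v_0$. This contradicts flatness.
\end{proof}

Let $B_*$ consist of $v_*$ and the vertices of $B$ beyond it. Then $R=G$ on $B_*$ and $R<G$ on $B\setminus B_*$. As $Z_B\le R$, the vertex $v_*$ is tangent, all levels are at most $1/d$, and the level $1/d$ occurs only on $B_*$.

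\section{The linear forms seen from a cell}\label{s4}

\subsection{Transforms}
Fix $x\in\m$ whose divisor is $F$ plus disjoint curvettes, one for each arrow. Let $p$ be a marked point of a cell $B$. If $p$ is critical, take it for now to be any point of its curve away from the double points and arrows. By (F2) there are holomorphic roots $\xi_p=x^{1/n_p}$ and $t_p=x^{1/d_p}$ near $p$. We choose them compatibly with those of $B$, and put $\xi_\Gamma=x$.

Near $p$ the function $x^{h_p}$ has divisor $Z_B$. So each $g\in\m_B$ can be written
\[g=x^{h_p}(c_p(g)+g_p),\qquad c_p(g)\in\C,\quad g_p\in\m_p.\]
Let $W_\Gamma$ be the space of linear forms, and put
\[W_p=\{g_p:g\in W_B\}+\C\xi_p,\qquad \Lambda_p=W_p+\m_p^2,\qquad N_p=\C\xi_p+\m_p^2 .\]
The map $g\mapsto g_p$ sends $\m_B^2$ into $x^{h_p}\Oc_p\subset N_p$. So $\Lambda_p$ is the sum of $N_p$ and the image of $\Lambda_B$, and $\Lambda_\Gamma=\m$.

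Given $y\in\m_B$ and an active vertex $v$ of level $h$, put $u=y^N/x^{Nh}$, where $N$ is the denominator of $n_Bh$. This function is meromorphic near $E_B$. At a marked point of level $h$ we have $N=n_p/n_B$ and $u(p)=c_p(y)^N$. If $y$ has divisor $Z_B$ plus general curvettes, then $u|_{E_v}$ has $k_v+l_v$ distinct zeros and poles. It therefore has $k_v+l_v-2$ other critical points, counted with multiplicity. These realise the critical points of Section~\ref{s2}.

If $v$ lies in a skew component $T$, the degree of $u|_{E_v}$ is $\deg(v)$. Changing $x$ or $y$ multiplies $u$ by a unit near $E_T$, which is constant on $E_T$. So the critical points in $T$, and the ratios of values of $u$ at points of one level, depend only on $S$.

The spaces $\Lambda_p$ do not depend on $x$ either. Indeed, for another choice $x'$, the unit $x'/x$ lies in $\C+\Lambda_p$, and one concludes by induction.

Suppose $p$ has entrance $w$. Let $I^{(k)}\subset\Oc_p$ be the ideal of functions vanishing $k$ times along $E_w$, and $I=I^{(1)}$. By (F1), $\Oc_p/I$ is a discrete valuation ring. The module $I^{(k)}/I^{(k+1)}$ is free of rank one over it. For a cell, it is generated by any function with divisor $kE_w+\psi_0^{p\cup w}(k)E_{v_0}$ near $E_w\cap E_{v_0}$.

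\begin{lem}\label{image}
Let $p$ be a cell in a skew component $T$ of $B$, with entrance $w$. Let $y\in\m_B$ generate $\Oc(-Z_B)$ along $T$, and suppose that $y_p|_{E_w}$ has a simple zero. Let $M$ be the sum of $N_p$ and the image of $\m_B$. If $Z_T(w)=1$, then $M=\m_p$. Otherwise $M=\C y_p+I^{(2)}+N_p$.
\end{lem}
\begin{proof}
Put $b=Z_T(w)$. As $\m_B$ is full at $T$, we have $M=\C y_p+\m_T+N_p$. Since $p$ is a whole branch of $T$, the cycle $Z_T$ agrees near $p$ with $D^{p\cup w}_{w,b}$. Lemma~\ref{restr} gives $M=\C y_p+I^{(b)}+N_p$, which settles the case $b=1$.

If $b\ge2$, then $p$ is flat and $\psi_0^{p\cup w}(k)=\lceil k\sigma\rceil$ for $k<b$. For $2\le k<b$, the module $I^{(k)}/I^{(k+1)}$ is thus generated by $t_p^k$ if $\mu=1$. If $\mu=2$, it is generated by a positive power of $t_p=\xi_p$, possibly multiplied by a generator of $I/I^{(2)}$. These elements and their multiples lie in $N_p$.
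\end{proof}

\subsection{Hyperplanes on a flat cell}
Let $B$ be flat, with the notation of Lemma~\ref{spine} and Definition~\ref{thin}, and put $t=t_B$. Let $f\in\Oc_B$ have divisor $R$ plus a general curvette on $E_{v_*}$. Put
\[(y_0,\tau)=(f,\,t)\ \text{ if }\mu=1,\qquad (y_0,\tau)=(f^2/t,\,f)\ \text{ if }\mu=2 .\]
These functions are holomorphic, since $G\le 2R$ when $\mu=2$. The function $y_0|_{E_w}$ has a simple zero, and $\tau$ generates $I/I^{(2)}$. Hence
\[\m_B=\C y_0\oplus\C\tau\oplus(I^{(2)}+\m_B^2).\]
A hyperplane $H\subset\m_B$ is \emph{admissible} if it contains $I^{(2)}+\m_B^2$ but not $\tau$.

We view elements of $\m_B$ as sections of $\Oc(-Z_B)$. The exceptional part of the divisor of $\tau/y_0=t/f$ is $G-R$. So the section $\tau$ vanishes on every curve of level $<1/d$. It also vanishes where $E_B$ meets the curves of $\partial B$.

\begin{lem}\label{tau}
If $p$ is a marked point of $B$ of level $<1/d$, then $\tau_p\in\C t_p+\m_p^2$.
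\end{lem}
\begin{proof}
We know that $c_p(\tau)=0$. The claim is clear if $\mu=1$ or if $p$ is critical. Otherwise $Z_B=dh_pG$ on the vertices in $p$ or carrying $p$, with $dh_p<1$. So the coefficients of $G$ there have a common factor. By Lemma~\ref{spine}, $v_*$ is not one of these vertices and the flows between them vanish. Thus $f$ is a unit times a power of $x$ near $p$.
\end{proof}

The \emph{upper point} of a curve of $B$ is its double point facing $w$. Let $\beta$ be the point of the blow-up of $\m_B$ through which $E_w$ passes.

\begin{lem}\label{hyper}
Let $H$ be admissible.

\noindent{\rm(a)} The only vertex which can be thin is $v_*$, apart from vertices beyond $v_*$ when $v_*$ is a thin line. If $v_*$ is thin, there is a coordinate $s$ on $E_{v_*}$, infinite at the upper point, such that the restriction of $H/t$ is
\[\C(s+\lambda),\qquad \C(s+\lambda)+\C s^{-1},\qquad \C(s+\lambda)^2+\C\]
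for a line, a conic with $\mu=1$, and a conic with $\mu=2$ respectively. Each $\lambda\in\C$ comes from exactly one $H$. The edges beyond $v_*$ are horizontal at $v_*$, except one at $s=0$ in the second case.

\noindent{\rm(b)} Suppose that the thin vertices satisfy the requirements of {\rm(C3)}. Then $H$ is full at every point of the blow-up other than $\beta$ and the points of a thin vertex. It separates points of the blow-up which have a level in common, unless both are on a thin vertex.

On a thin conic with $\mu=1$, it is full at $s\ne0,\infty$. At $s=0$, for $l$ general in $I^{(2)}$, the space $I^{(2)}/l$ spans the constants and the ideal of $E_{v_*}$, modulo the square of the maximal ideal.
\end{lem}
\begin{proof}
We have $I^{(2)}=H^0(\Oc(-D))$ and $D\ge Z_B$. By minimality, if $D(v)=Z_B(v)$ then $D=Z_B$ beyond $v$. If moreover $D\cdot E_v=0$, then $I^{(2)}$ cuts on $E_v$ a single section $l$, which vanishes only at the upper point.

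On a tangent vertex $v$, the sections $y_0$, $\tau$ and $I^{(2)}$ span the complete linear system, of degree $l_v\ge1$. For $v\notin B_*$ the section $\tau$ is zero. So $D(v)=Z_B(v)$, and $l_v=1$ if $D\cdot E_v=0$.

(a) A vertex with $G=1$ lies in $B_*$. If $D(v_*)=1$, no vertex beyond $v_*$ is thin. On $E_{v_*}$ the function $\tau/y_0$ has degree one and vanishes at the upper point.

If $D(v_*)>1$, then $l_{v_*}=1$, and $\mu=1$ because otherwise $t\in I^{(2)}$. For a conic, $l$, $\tau$, $y_0$ form a basis, and vanish at the upper point to orders $2$, $1$, $0$. If $\mu=2$ we can take $l=t$. If $\mu=1$ we put the second zero of $t=\tau$ at $s=0$. The three formulas follow. An edge at $v_*$ is horizontal exactly when the section $t$ does not vanish there.

(b) Now nothing lies beyond a thin line. Let $T\ne\beta$ be a point not on a thin line, and $v$ the tangent vertex through $T$ nearest to $w$. Then $D(v)=Z_B(v)$. If $D\cdot E_v<0$, then $I^{(2)}$ is full at $T$, by (F2) applied to $\Oc(-D)$.

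Suppose $D\cdot E_v=0$. Let $A$ be the connected component containing $v$ of the set of vertices $v'\in B$ with $D\cdot E_{v'}=0$. By (F2), $I^{(2)}/l$ spans $\Oc_A/\m_A^2$.

We claim that $Z_A(v)=1$. This is clear if $c=Z_B(v)$ equals $1$. Otherwise $v\notin B_*$, and it suffices to find an element of $I^{(2)}$ of order $c+1$ along $E_v$. The ideal $\m_B$ has elements of that order, since $\gamma^B(c+1)\ge\gamma^B(c)+\gamma^B(1)\ge0$ at $v$. They lie in $\C\tau+I^{(2)}+\m_B^2$, and $\m_B^2$ has order $2c>c+1$. So we are done unless $\tau$ has order $c+1$. In that case $(G-R)(v)=1$. The cycle $Z_B+G-R$ is antinef on $B$ and has negative intersection with $E_v$. It gives two elements of order $c+1$ with independent leading terms, and a combination of them has no $\tau$-component. The claim follows.

The point $T$ is a point of $E_v$ or a whole branch of $A$ at $v$. By (F2) and Lemma~\ref{restr}, $\m_A$ spans the ideal of $E_v$ modulo $\m_T^2$. So $H$ is full at $T$ as soon as $H/l$ contains a local coordinate of $E_v$. This holds if $l_v=1$. On a conic with $\mu=1$ it holds except at the critical point of $s(s+\lambda)$. At that point, if $s\neq 0$, we use fullness only in the following sense, which is all that is needed below: $H/t$ and the constants span $\Oc_T/\m_T^2$. This is true because $l/t=1/s$ is a local coordinate.

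Finally, $H$ separates points where $\tau$ vanishes, since $\m_B$ does. Points of level $1/d$ are separated by $I^{(2)}$, unless both lie on $E_{v_*}$ and $D\cdot E_{v_*}=0$. In that case, if $v_*$ is not thin, $H$ cuts the complete system of degree one on it.
\end{proof}

\subsection{The induction}

\begin{prop}\label{induc}
Let $p$ be a marked point of a cell $B$. Suppose that $B$ and the cells containing it satisfy {\rm(C1)} and {\rm(C3)}.
\begin{itemize}
\item[(a)] If $p$ is a cell which is not loose, then $\Lambda_p=\m_p$.
\item[(b)] If $p$ is a loose cell, then it is flat and $\Lambda_p$ contains an admissible hyperplane.
\item[(c)] If $p$ is a critical point in a skew component and is not loose, then $\Lambda_p\ne\m_p^2$.
\item[(d)] Let $p$ be loose, in the skew component $T$. In cases {\rm(L1)} and {\rm(L2)} suppose that $\Lambda_B$ is a hyperplane, with $\lambda=0$ in case {\rm(L2)}. If $p$ is a cell, then $\Lambda_p$ is a hyperplane. If $p$ is critical, then $\Lambda_p=\C y_p+\m_p^2$ for any $y\in\Lambda_B$ generating $\Oc(-Z_B)$ along $T$.
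\end{itemize}
\end{prop}
\begin{proof}
By induction, either $\Lambda_B=\m_B$, or $B$ is loose and flat and $\Lambda_B$ contains an admissible $H$. If the cell $p$ is itself a Tyurina component, it is neither $\beta$ nor the point $s=0$ of a thin conic. So $\Lambda_p=\m_p$ by Lemma~\ref{hyper}.

Let $p$ lie in a skew component $T$, with entrance $w'$. Let $M$ be the sum of $N_p$ and the image of $\m_B$. Choose $y\in\Lambda_B$ generating $\Oc(-Z_B)$ along $T$, with $y=l$ in case (L2). Define $J\subset\m_T$ to be $I_B^{(2)}/y$ in case (L1), the ideal of $E_{v_*}$ in case (L2), and $\m_T$ otherwise. The order of $J$ along $E_{w'}$ is $C_T(w')$. Put
\[\Lambda^0=\C y_p+J+N_p.\]
By Lemma~\ref{hyper}, $\Lambda^0\subset\Lambda_p$. Equality holds under the hypothesis on $\Lambda_B$ made in (d); in case (L2), $H/l$ then restricts to $\C s^2+\C$ on the conic. Outside cases (L1) and (L2), $\Lambda^0=M$. In these two cases $M=\Lambda^0+\C\tau_p$. Levels in $T$ are $<1/d_B$, so Lemma~\ref{tau} gives in all cases
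\begin{equation}\label{sand}
\Lambda^0\subset M\subset\Lambda^0+\C t_p.
\end{equation}

Suppose $p$ is critical. If it is not loose, $J$ or $N_p$ contains a local equation of $E_{w'}$. If it is loose, both lie in $\m_p^2$. This proves (c), and (d) for critical points.

Suppose $p$ is a cell. By (C1), $k_{w'}=2$, so $y_p|_{E_{w'}}$ has a simple zero.

\emph{Case $C_T(w')=1$.} The cycle $C_T$ agrees near $p$ with $D^{p\cup w'}_{w',1}$. To see this in cases (L1) and (L2), note that $p$ is not adjacent to the entrance of $B$, respectively to $v_*$, whose level is different. So $p$ lies beyond $w'$. In case (L1) use also that $Z_B+D^{p\cup w'}_{w',1}$ is antinef beyond $w'$, because the other neighbours of $p$ are tangent. By Lemma~\ref{restr}, $J+\m_p^2\supset I$, and so $\Lambda^0=\m_p$.

\emph{Case $n_p=F(w')$.} Then $\mu_p=1$ and $t_p=\xi_p$. By \eqref{sand}, $\Lambda^0=M$. By Lemma~\ref{image}, $M=\m_p$; when $Z_T(w')\ge2$ we use that $t_p$ generates $I/I^{(2)}$.

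\emph{Case $p$ loose.} Then $\Lambda^0$ lies in the hyperplane $H'=\C y_p+I^{(2)}+\m_p^2$. We show that $p$ is flat and that $\Lambda^0=H'$, which proves (b) and (d).

If $Z_T(w')=1$, then $M=\m_p$. By \eqref{sand}, $\Lambda^0=H'$ and $t_p\notin H'$. So $t_p$ generates $I/I^{(2)}$, and $p$ is flat with $\mu_p=1$.

If $Z_T(w')\ge2$, then $p$ is flat and $M=H'$. Either $\mu_p=2$ and $t_p\in\Lambda^0$, or $\mu_p=1$ and $t_p\notin H'$. In both cases \eqref{sand} gives $\Lambda^0=H'$.
\end{proof}

\section{Description of the polar curve using the cells}\label{s5}

We can now state the main result.

\begin{thm}\label{main}
Let $\Gamma$ be the dual graph of the minimal resolution of a rational surface singularity. The following are equivalent:
\begin{itemize}
\item[(a)] all singularities with graph $\Gamma$ have equisingular generic discriminants;
\item[(b)] $\Gamma$ is tame.
\end{itemize}
When they hold, every singularity $(S,0)$ with graph $\Gamma$ has the following properties.
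\begin{itemize}
\item[(i)] The branches of the general polar curve correspond bijectively to the terminal points. Their strict transforms on $X$ are smooth and disjoint. A critical point on $v$ gives a curvette of $E_v$. A node $(v,v')$ gives a branch through $E_v\cap E_{v'}$, transverse to both curves.
\item[(ii)] The discriminant $\DS$ is equisingular to $\Delta(\Gamma)$.
\item[(iii)] The $\delta$-invariant of the general polar curve depends only on $\Gamma$.
\end{itemize}
\end{thm}

\begin{Example}\label{ex}
(i) For a minimal graph all levels equal $1$, and there is no skew component. The cells are the graphs of the infinitely near singular points. A vertex $v$ appearing after $s$ blow-ups carries $2l_v-2$ smooth branches, with mutual contact exponent $s$. An edge joining two such vertices carries an $A_{2s}$-curve. This is the curve described in \cite{Bo2}.

(ii) For $E_8$ the cells are $E_8\supset E_7\supset A_1$, the last one being the short arm. It has level $2/3$, is loose, and has one critical point. One finds a single branch, with characteristic exponent $5/3$.

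(iii) Attach to a $(-3)$-vertex $w$ four chains of $(-2)$-vertices, of lengths $1,1,2,3$. The multiplicity is four. In the cell $B\neq\Gamma$ containing $w$, the skew component $\{w\}$ carries a critical point and a node. So (C1) fails.

(iv) Take the lengths $1,2,4,k$ instead, with $k\ge10$. Then $F(w)=6$, $Z_B(w)=4$ and $\deg(w)=1$. For $k=10$ the graph is tame. There are three branches, of multiplicities $5$, $3$, $12$, with characteristic exponents $(6/5)$, $(5/3)$, $(5/3,7/4)$. The last two have contact exponent $5/3$ and are transverse to the first. For $k\ge11$ the long chain contains a loose cell with $\mu=1$, $d=6$ and $n=3$. Condition (C3) fails there, on a conic if $k=11$ and on a line if $k\ge12$.
\end{Example}

In this section we assume that $\Gamma$ is tame and prove (i)--(iii), hence (a).

\medskip\noindent{\bf A) A general function on a cell.}
We claim that a general $y\in W_B$ has the following properties.
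\begin{enumerate}
\item Its divisor is $Z_B$ plus disjoint curvettes, which avoid the double points and arrows.
\item On each active curve, the $k_v+l_v-2$ critical points of $u$ are simple and are not double points of $E$.
\item The function $u$ takes different values at distinct marked points of the same level.
\item At each critical point $z$, either $n_z=m_z$ or $y_z\notin\m_z^2$.
\end{enumerate}
By Proposition~\ref{induc}, $\Lambda_B$ is $\m_B$ or an admissible hyperplane.

Property (1) follows from Bertini's theorem and Lemma~\ref{hyper}. The only possible base point is a simple one on a thin line, and it is not a double point by (C3).

Consider first a skew component. By (C1), a vertex carrying a cell or a node has $k_v=2$. A vertex with several critical points has degree two, so these are simple with distinct values. A function of degree one is injective. This gives (2), and (3) for two points of the same skew component. Property (4) follows from (C2) and Proposition~\ref{induc}(c).

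Now let $v$ be tangent. A thin line carries no marked point. On a thin conic with $\mu=2$ there is a single marked point, a simple critical point independent of $y$.

In the other cases, consider a point $z\in E_v$ outside the non-horizontal edges, together with a determination of $x^h$. It defines the linear form $e(z):g\mapsto(g/x^h)(z)$ on $W_B$. By Lemma~\ref{hyper}, $e$ is an immersion. By Sard's theorem a general $y$ has non-degenerate critical points on this curve, and they avoid any given finite set. This proves (2).

If $n_z\ne m_z$, then $v$ is not thin and $\Lambda_B$ is full at $z$. The condition $y_z\in\m_z^2$ then has codimension two for each $z$. This proves (4).

It remains to prove (3). The value $c_p(y)$ is locally a holomorphic function of $y$, with differential $e(p)$. This holds for fixed marked points and for moving critical points alike. An identity $c_p=\zeta c_{p'}$ with $\zeta^N=1$ would give $e(p)=\zeta e(p')$. This is impossible if $\Lambda_B$ separates the corresponding points of the blow-up.

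By Lemma~\ref{hyper}, only two points $s\ne s'$ of a thin conic with $\mu=1$ remain. There $N=d_B/n_B$ and $e(s)=(s+\lambda,1/s)$. So the identity means
\begin{equation}\label{conic}
s'=\zeta s,\qquad \zeta\ne1,\qquad (1+\zeta)s+\lambda=0 .
\end{equation}
By (C3), $N$ is odd, so \eqref{conic} has finitely many solutions. The moving critical points avoid them, and there is at most one other marked point. The claim is proved.

\medskip\noindent{\bf B) The polar branches.}
Let $y=y^\Gamma$ be a general linear form. For a cell $p$ in $B$ put $y^p=(y^B)_p+\theta_p\xi_p$, with $\theta_p$ general. Then each $y^p$ is general in $W_p$. Near $E_B$ we have
\[y=Q_B(\xi_B)+x^{q_B}y^B\]
for some polynomial $Q_B$. So the polar curve is there the critical curve of $(x,y^B)$, away from $x=0$.

At a non-horizontal edge, or at a curvette of $y^B$, these two functions are monomials with independent exponents. The polar curve does not pass there. Nor does it pass through a smooth point of $E$ on an active curve where $u$ is not critical. By induction it passes only through terminal points.

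At a node, take coordinates with $x=s^as'^{a'}$. By (2), $(y^B)_z=\alpha s+\alpha's'+\cdots$ with $\alpha\alpha'\ne0$. The polar curve is smooth, with tangent $a'\alpha s=a\alpha's'$. On it $x$ has order $m_z$ and $(y^B)_z$ has order one.

At a critical point, take coordinates $(s,t)$ with $x=t^{m_z}$. Then $(y^B)_z=\alpha t+s^2+\cdots$. The polar curve is a curvette, on which this function has order one if $\alpha\ne0$. By (4) this holds unless $t=\xi_z$, in which case we add a general multiple of $\xi_z$. This proves (i).

\medskip\noindent{\bf C) The Puiseux expansions.}
By B), the root attached to $z$ is
\[c_{B_1}x^{q_{B_1}}+\dots+c_zx^{q_z}+\alpha_zx^{q_z+1/m_z}+\cdots\ -\sum_p\theta_px^{q_p+1/n_p}.\]
Here the $c_p$ and $\alpha_z$ are non-zero, and $p$ runs through the chain of $z$.

The term in $\theta_p$ comes after $x^{q_p}$ and brings no new denominator. It is the same for all roots which agree up to $x^{q_p}$. So it changes neither the characteristic exponents nor the contact exponents. By (3), the coefficients of two distinct marked points of a cell with the same level are not conjugate. This proves (ii).

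Giraud's formula, stated in \cite[\S6]{Bo2}, applies to any reduced curve on a rational singularity whose strict transform is smooth. It expresses $\delta$ in terms of $\Gamma$ and the intersection numbers of this transform with the $E_v$. So (iii) follows from (i).

\section{Regluing, and the proof of the converse}\label{s6}

Let $p$ be a cell other than $\Gamma$, or a point of $E$ away from the arrows. Its \emph{boundary curves} are the curves $E_w$ which meet it without being contained in it.

\begin{lem}\label{glue}
Let $\xi$ be a holomorphic root of $x$ near $p$. Let $y\in\m$ be of the form $Q(\xi)+\xi^k\eta$ near $p$, where $\eta\in\m_p$ is non-constant on each boundary curve. Let $\eta'$ be either
\begin{itemize}
\item an element of $\m_p$ with the same order of vanishing as $\eta$ on each boundary curve, or
\item $\eta+\epsilon g$, with $g\in\Oc_p$ and $\epsilon$ small.
\end{itemize}
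Then a neighbourhood of $p$ can be reglued to its complement so as to resolve a singularity $S'$ with graph $\Gamma$. On $S'$ the function $x$ is defined, and so is a function $y'$ equal to $y$ outside and to $Q(\xi)+\xi^k\eta'$ inside.
\end{lem}
\begin{proof}
On a boundary curve $\{t=0\}$, take a small circle around $p$, and coordinates in which $\xi=s^it^j$. Let $m$ be the order of $\eta$ on this curve. Near the circle, $\tilde s=\eta^{1/m}$ and $\tilde t=t(s/\tilde s)^{i/j}$ are coordinates. In them $\xi=\tilde s^i\tilde t^j$ and $\eta=\tilde s^m$.

Do the same with $\eta'$, and glue by identifying the two systems of coordinates. The boundary curves remain rational. The divisor of $x$ keeps its multiplicities, so the self-intersections are unchanged. Grauert's criterion gives $S'$.
\end{proof}

We now assume (a) of Theorem~\ref{main}.

\begin{lem}\label{stable}
In Lemma~\ref{glue}, suppose that $(x,y)$ is a generic projection and $\eta'=\eta+\epsilon g$. Then the roots of the discriminant of $(x,y')$ depend holomorphically on $\epsilon$, and the orders of their differences are constant.
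\end{lem}
\begin{proof}
The roots coming from outside the neighbourhood of $p$ do not change. The critical curves of $(x,\eta+\epsilon g)$ inside it form a space finite over the $(x,\epsilon)$-plane. So all the roots are those of one monic polynomial $P\in\C\{x,\epsilon\}[Y]$.

The functions $x,y'$ generate $\Oc(-F)$. So they define a projection whose degree is the multiplicity, and its discriminant deforms to the generic discriminant of $S'$. By (a), its Milnor number is at least the one at $\epsilon=0$.

The order in $x$ of the discriminant of $P$ is this Milnor number plus $\deg P-1$. It is upper semicontinuous, hence constant. By the Abhyankar--Jung theorem the roots lie in some $\C\{x^{1/M},\epsilon\}$. Their differences divide a power of $x$.
\end{proof}

Let $(x,y)$ be generic and $B$ a cell. Consider its sub-cells, its nodes, and the critical points of $u$ with finite non-zero value. Let $p$ be one of them, and suppose that $\eta=(y^B)_p$ is non-constant on the boundary curves of $p$.

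The polar curve passes through $p$. This is clear for a critical point. Otherwise $(t_p,\eta)$ would be a finite map unramified off a smooth curve. The germ $\Oc_p$ would then be smooth, with $\{x=0\}$ irreducible, which is false for a cell and for a node.

Lemma~\ref{stable} now excludes two situations.
\begin{itemize}
\item[(E1)] Two such places $p\ne p'$ of the same level have $u(p)=u(p')\ne0$. Indeed, perturbing by $g=1$ at $p$ lowers to $q_p$ the contact between a root from $p$ and a root from $p'$.
\item[(E2)] On a boundary curve, $\eta$ vanishes to order $\ge2$ at a cell or node $p$, or to order $\ge3$ at a critical point $p$. Indeed, perturb by a general $g\in\m_p$. In the first case the polar curve still passes through $p$, and a new critical point with another value appears nearby. In the second case the critical point splits into several, with distinct values. Either way, two roots with the same coefficient of $x^{q_p}$ acquire different ones.
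\end{itemize}

\begin{lem}\label{real}
Let $p$ be loose, and suppose that the cells strictly containing it satisfy {\rm(C1)} and {\rm(C3)}. If $p$ is critical, there is a singularity with graph $\Gamma$ on which $\Lambda_p=\m_p^2$. If $p$ is a cell, there is one on which $\Lambda_p$ is an admissible hyperplane. If moreover $v_*$ is thin, one can prescribe the double points on $E_{v_*}$ and the parameter $\lambda$.
\end{lem}
\begin{proof}
By plumbing, start from a singularity with the required double points. All the regluings below take place along curves outside the cell $p$, so these points are preserved.

Let $p$ be a marked point of $B$. By induction we may assume the hypothesis of Proposition~\ref{induc}(d). Take $y$ general. Properties (1) and (2) of step A) do not use (C2). So $\eta=(y^B)_p$ has simple zeros on the boundary curves if $p$ is a cell, and a double zero if $p$ is critical.

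For a cell, let $\eta'$ be general in the desired hyperplane. It has simple zeros on the boundary curves, because $\tau$ vanishes on them. For a critical point, let $\eta'$ be $\eta$ minus its linear part. Apply Lemma~\ref{glue}.

Consider the successive steps of type (L1) or (L2) which lead to $p$. Nothing is changed near the entrances and the vertices $v_*$ of the cells involved. By Proposition~\ref{induc}(d), applied from the top down, their spaces $\Lambda$ are still hyperplanes, and the transforms of $y'$ show that the parameters $\lambda$ are the same. So (d) applies to $p$ on $S'$. Since $\eta'\in\Lambda_p$, the result follows.
\end{proof}

Suppose $\Gamma$ is not tame, and let $B$ be a maximal cell violating one of the conditions. We derive a contradiction. Recall that the spaces $\Lambda_p$ do not depend on $x$, so $x$ may be taken generic on each surface we construct.

\medskip\noindent{\bf A) Condition (C3) fails.}
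By Lemma~\ref{hyper}(a) it fails at $v_*$. We use Lemma~\ref{real}, and write $N=d_B/n_B$.

For a conic, $I^{(2)}$ has moving zeros on the tangent vertices beyond $v_*$, so (E1) and (E2) apply.
\begin{itemize}
\item If $\mu=2$, there is a horizontal edge at $v_*$. Put the critical point $-\lambda$ there. This is (E2).
\item If $\mu=1$ and $N$ is even, take $\lambda=0$. The two critical values of $\alpha s+\alpha'/s$ are opposite. This is (E1).
\item If $\mu=1$ and $N$ is odd, then $N\ge3$ and there are two horizontal edges. Place them, and choose $\lambda$, so that \eqref{conic} holds. This is (E1).
\end{itemize}

For a line we have $\mu=1$ and $N>1$, and $v_*$ carries a cell or node $p$. Choose $\lambda$ so that $s+\lambda$ vanishes at $p$. Then $y^B/t\in\m_p$. This function is non-zero on each boundary curve of $p$, since $t$ alone cannot span the complete system on a tangent vertex. So the polar curve passes through $p$.

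Take a root coming from $p$, and a conjugate of it under $t\mapsto\zeta t$, where $\zeta^N=1\ne\zeta$. Their difference has order $>q_p$. After replacing $y^B$ by $y^B+\epsilon t$, it has order $q_p$. This contradicts Lemma~\ref{stable}.

\medskip\noindent{\bf B) Condition (C3) holds and (C1) fails.}
Property (1) still holds for $y^B$. Let $p,p'$ be two points of a skew component $T$ violating (C1), with entrances $w,w'$.

\emph{Suppose $w\ne w'$.} By Lemma~\ref{hang} the edges between them are not horizontal. At one of these edges, choose coordinates in which $\xi_B$ and $y^B$ are monomials; their exponents are independent. Reglue the two sides by a diagonal map which preserves $\xi_B$ and multiplies $y^B$ by a constant. This multiplies $u(p)/u(p')$ by an arbitrary non-zero number, so we can produce (E1).

\emph{Suppose $w=w'$ and $p$ is not critical.} Then $\deg(w)\ge2$. The double points on $E_w$ can be placed at will. If $k_w\ge3$, put $p$ at a critical point of $u$; this is (E2). If $k_w=2$, put $p$ and $p'$ in one fibre of $u$; this is (E1).

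\emph{Suppose $w=w'$ and both points are critical.} Then $k_w\ge4$ and $\deg(w)\ge3$. We may assume that the critical points are simple with distinct values. The monodromy of $u|_{E_w}$ is then a system $(\pi_0,\rho_1,\dots,\rho_r,\pi_\infty)$, with $r\ge2$ transpositions $\rho_i$.

We can arrange that two consecutive $\rho_i$ differ. Indeed, if all are equal, then $\pi_0$ does not commute with $\rho_1$, because the group is transitive of degree at least $3$. Put $\rho'=\pi_0\rho_1\pi_0^{-1}$, and replace $(\pi_0,\rho_1)$ by $(\rho'\pi_0\rho',\rho')$.

Now replace two distinct consecutive transpositions by their product. This preserves transitivity and the total ramification. Riemann's existence theorem gives a rational function with the same orders of zeros and poles as $u|_{E_w}$. It has a degenerate critical point, or two critical points with the same value. Placing the double points of $E_w$ accordingly, we get (E2) or (E1).

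\medskip\noindent{\bf C) Only (C2) fails.}
Let $z$ be a loose critical point of $B$. By Lemma~\ref{real} we may assume $\Lambda_z=\m_z^2$. The polar branch through $z$ is a curvette, on which $(y^B)_z$ has order at least two in $t_z$.

As $n_z<m_z$, some conjugation fixes $\xi_z$ and moves $t_z$. The corresponding two roots differ to an order $>q_z+1/m_z$. Perturbing by $g=t_z$ lowers this order to $q_z+1/m_z$, which contradicts Lemma~\ref{stable}.

Theorem~\ref{main} is proved. \qed

\section{Almost reduced fundamental cycles}\label{s7}

The entrance $w$ of a marked point has valence at least three, $F\cdot E_w=0$ and $F(w)\ge2$. So a graph without such a vertex is tame.

Recall that $F$ is \emph{almost reduced} if $F(v)=1$ whenever $E_v^2\le-3$. This holds for minimal singularities, for quotient singularities and for rational determinantal singularities, see \cite{Gu,St}.

\begin{cor}
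A rational graph with almost reduced fundamental cycle is tame. So {\rm(i)--(iii)} of Theorem~\ref{main} hold for every singularity with such a graph.
\end{cor}
\begin{proof}
Let $T$ be a skew component of a cell $B$. By Section~\ref{s3}, $F\ge2$ on $T$, so $T$ consists of $(-2)$-vertices.

A chain $A$ of $(-2)$-vertices cannot have two further neighbours at each end (four, if it is a single vertex). Otherwise $2E_A$ plus these four curves would have $\chi=0$. So $T$ has at most one vertex $w$ of valence $\ge3$ in $\Gamma$, and that valence is three. Thus $T$ contains at most one marked point $p$, and (C1) holds.

Suppose that $p$ is loose and $B$ is not. Then $Z_T(w)\ge2$, so $T$ is not a chain and contains the three neighbours $v_0,v_1,v_2$ of $w$. Each has $F(v_i)\ge F(w)/2$, with equality exactly when $v_i$ is an end of $\Gamma$. In that case the edge $(w,v_i)$ is horizontal.

If $p$ is critical, no edge at $w$ is horizontal, and $Z_B(w)=2$ by Lemma~\ref{letters}. Two neighbours, say $v_1,v_2$, have $Z_B=1$. They are ends of $B$ but not of $\Gamma$, so they have neighbours $w_1,w_2\in\partial B$. The cycle $Z_B+E_{w_1}+E_{w_2}+E_{v_1}+E_{v_2}+E_w$ has $\chi=0$, which is impossible.

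If $p$ is a cell containing $v_0$ with $\mu=1$, then $F(v_0)\ge F(w)$. So $v_1$ and $v_2$ are ends of $\Gamma$, and $w$ is not active. This is impossible too.

Hence $p$ is a flat cell with $\mu=2$. It is a chain, so $\psi_0(1)=1$ and $F(v_0)=F(w)/2$. Thus $p=\{v_0\}$ is an end of $\Gamma$. As a cell it has no horizontal edge and no skew component. So (C2) and (C3) hold.
\end{proof}

Rational double and triple points have almost reduced fundamental cycle. By Example~\ref{ex}(iii), four is therefore the least multiplicity in which a rational graph can fail to determine $\DS$.

\begin{rem}
Two questions are left open. For a graph which is not tame, we show that at least two types of discriminant occur, but we do not list them. For non-rational graphs, (F2) and \eqref{lauf} fail, and we know no criterion similar to Theorem~\ref{main}.
\end{rem}

\end{document}
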